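\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\eproof}{\rule{0.2cm}{0.2cm}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf On a representation of the inverse of a pair of $F_q$-transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any two distinct indices $p,q>1$, the mapping $f\mapsto(F_q[f],F_p[f])$ is inverted by an explicit monotone recursion in the class $\U_q$ of nonnegative integrable functions for which $|x|[f(x)]^{q-1}$ is unimodal on each half-line. This class contains the $q'$-Gaussians for all $1\le q'<3$ and all log-concave densities. One transform does not suffice in $\U_q$, and two do not suffice once a second mode is allowed.
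\end{abstract}

\vspace{1cm}

This paper gives a formula which recovers a function from two of its $q$-Fourier transforms, in an infinite-dimensional class $\U_q$ on which a single transform is not injective. The transform $F_q$ was introduced in \cite{UTS} to study limit theorems of nonextensive statistical mechanics. There one needs to pass from a transform back to a density, and from convergence of transforms to convergence of densities.

Umarov and Tsallis \cite{UT} represented $F_q^{-1}$ on the two-parameter family $\mathcal G_q=\{Ce_q^{-\beta x^2}: C,\beta>0\}$ (their formula requires $q\ne2$), and asked for an extension to wider classes. Hilhorst \cite{H} showed that $F_q$ is not injective, even among symmetric densities for which $x[f(x)]^{q-1}$ has a single maximum on $(0,\infty)$. Injectivity has since been restored by using a continuum of transforms: those of all translates of $f$ \cite{JT}, or those with all indices $q\in[1,2)$ \cite{PR}. Recently S\'andor, Lima, Honti and Tsallis \cite{SLHT} inverted a single transform, for $1<q<2$, on positive symmetric densities for which $x[f(x)]^{q-1}$ has positive derivative. Their condition excludes $\mathcal G_q$ and every log-concave density. The closest precedent for our approach is due to Jauregui, Tsallis and Curado \cite{JTC}. They observed, for two of Hilhorst's one-parameter families, that a transform with a different index does depend on the lost parameter.

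We prove that one additional transform, of any other index, removes the whole degeneracy in a class containing those of \cite{UT}, \cite[Sec.~3.3]{H} and \cite{SLHT}. No symmetry, smoothness or moment condition is needed. We also show that the inverse is continuous, and that unimodality cannot be relaxed to bimodality. The proofs regard each transform as an X-ray of the region under the graph of $f$. From this viewpoint our uniqueness theorem has a discrete relative: a directed convex polyomino is determined by its row and column sums \cite{DL,KB}. That result is not used below.

Throughout the paper $p,q>1$ and $p\ne q$. Functions equal almost everywhere are identified. For a nonnegative $f\in L_1(\mathbb R)$ the {\it $q$-Fourier transform} is (see \cite{UTS,UT})
\begin{equation}\label{Fq}
F_q[f](\xi)=\int_{-\infty}^{\infty} f(x)\,e_q^{\,i\xi x[f(x)]^{q-1}}dx,
\qquad e_q^{z}=[1+(1-q)z]^{\frac1{1-q}},
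\end{equation}
with the principal branch of the power. We write $f_\pm(x)=f(\pm x)$ for $x>0$.

By a {\it weight} we mean a positive continuous function on $(0,\infty)$. For a weight $w$ and a nonnegative $h\in L_1(0,\infty)$ put
\[
dm_w=\frac{dx}{w(x)},\qquad D_w[h](\lambda)=m_w\{x>0:\ w(x)h(x)>\lambda\},\quad\lambda>0 .
\]
For a Borel set $E\subset(0,\infty)^2$, let $E_w(\lambda)=\{x:(x,\lambda/w(x))\in E\}$ be its section by the curve $w(x)t=\lambda$. The substitution $\lambda=w(x)t$ gives, for Borel $\Phi\ge0$,
\begin{equation}\label{fub}
\iint_E\Phi(x,w(x)t)\,dx\,dt=\int_0^\infty d\lambda\int_{E_w(\lambda)}\Phi(x,\lambda)\,dm_w(x).
\end{equation}
The sections of $S_h=\{(x,t):0<t<h(x)\}$ are the sets $\{wh>\lambda\}$. Thus $D_w[h]$ is the density of the variable $w(x)t$ under area measure on $S_h$. In particular,
\begin{equation}\label{mass}
\int_0^\infty D_w[h](\lambda)\,d\lambda=\|h\|_{L_1}.
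\end{equation}
The function $D_w[h]$ is nonincreasing, finite and right-continuous.

The first statement shows that $F_q[f]$ carries exactly the information in two such functions. It combines Hilhorst's change of variables \cite{H} with the gamma representation of $e_q$ \cite{CPV}. A Mellin transform version for the monotone case is in \cite{SLHT}.

\begin{prop}\label{data}
Let $f\in L_1(\mathbb R)$ be nonnegative, $a=1/(q-1)$ and $w(x)=x^a$. Then $F_q[f]$ and the pair $(D_w[f_+],D_w[f_-])$ determine each other. Namely, put
\begin{equation}\label{psi}
\psi_\pm(\sigma)=\frac{\Gamma(a)}{2\pi a\sigma^a}\lim_{\varepsilon\downarrow0}\int_{-\infty}^\infty F_q[f](\xi)\,e^{\mp i\xi\sigma/a-\varepsilon\xi^2}d\xi,\qquad\sigma>0.
\end{equation}
Then $D_w[f_\pm]$ is the right-continuous function given at its continuity points by
\begin{equation}\label{post}
D_w[f_\pm](s^{-a})=\lim_{n\to\infty}\frac{(-1)^n}{n!}\Big(\frac ns\Big)^{n+1}\psi_\pm^{(n)}\Big(\frac ns\Big).
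\end{equation}
\end{prop}

{\it Proof.} For $y>0$, the function $e_q^{i\xi y}=(1-i\xi y/a)^{-a}$ is the classical Fourier transform of the density $(a/y)^az^{a-1}e^{-az/y}/\Gamma(a)$, $z>0$. Take $y=x[f(x)]^{q-1}$, where $x>0$ and $f(x)>0$. Then $f(x)y^{-a}=x^{-a}$ and $e^{-az/y}=az\int_{1/y}^\infty e^{-azs}ds$, and the inequality $s>1/y$ means $x^af(x)>s^{-a}$. Treating $x<0$ in the same way, we obtain from Fubini's theorem that $F_q[f](\xi)=\int k(z)e^{i\xi z}dz$, where $k\in L_1(\mathbb R)$ and
\begin{equation}\label{k}
k(\pm z)=\frac{a^{a+1}z^a}{\Gamma(a)}\int_0^\infty e^{-azs}D_w[f_\pm](s^{-a})\,ds,\qquad z>0.
\end{equation}
So the pair determines $F_q[f]$.

By (\ref{mass}), $N_\pm(s):=D_w[f_\pm](s^{-a})\le\|f\|_{L_1}s^a$. Hence $k$ is continuous for $z\neq0$, and Fourier inversion shows that $\psi_\pm$ is the Laplace transform of $N_\pm$. Now (\ref{post}) is the Post--Widder formula. Indeed, the expression under the limit is the mean of $N_\pm$ for the gamma law of shape $n+1$ and scale $s/n$. These laws concentrate at $s$, and each of their moments is bounded in $n$. \eproof

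\vspace{.2cm}

Call $h$ {\it $w$-unimodal} if all the sets $\{wh>\lambda\}$, $\lambda>0$, are intervals (possibly empty). Introduce the class
\[
\U_q=\{f\in L_1(\mathbb R):\ f\ge0,\ f_+\text{ and }f_-\text{ are $w$-unimodal for }w(x)=x^{1/(q-1)}\}.
\]
If $h$ is $w$-unimodal, then $wh$ is monotone on either side of some point of $[0,\infty]$. After lowering $h$ at countably many points we may assume that it is lower semicontinuous, and we always do so. Then
\[
I(\lambda):=\{wh>\lambda\}=(l(\lambda),r(\lambda))\quad\text{if }D_w[h](\lambda)>0,
\]
where $0\le l<r\le\infty$, and $I(\lambda)=\emptyset$ otherwise.

\begin{remark}
An integrable $f\ge0$ belongs to $\U_q$ for every $q>1$ if $\log f_\pm(e^u)$ are concave in $u$. This covers $\bigcup_{1\le q'<3}\mathcal G_{q'}$ and the gamma, Weibull, lognormal and Pareto densities. It also belongs to $\U_q$ if $f^{1-q}$ is convex, because $I(\lambda)=\{x>0:\lambda^{q-1}[f_\pm(x)]^{1-q}-x<0\}$. This covers all log-concave densities and all translates of functions in $\mathcal G_q$.
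\end{remark}

We shall use two weights $w,v$ whose ratio $\rho=v/w$ is strictly monotone. Put
\begin{equation}\label{star}
h^*(x)=x^{-2}h(1/x),\qquad w^*(x)=x^2w(1/x),\qquad v^*(x)=x^2v(1/x).
\end{equation}
The map $h\mapsto h^*$ is an isometric involution of $L_1(0,\infty)$. We have $(w^*h^*)(x)=(wh)(1/x)$, and $x\mapsto1/x$ carries $m_w$ to $m_{w^*}$. Hence $D_{w^*}[h^*]=D_w[h]$, likewise for $v$, and unimodality is preserved. Since $v^*(x)/w^*(x)=\rho(1/x)$, it is enough to treat increasing $\rho$. When $h$ is fixed we write $D_w,D_v$ for $D_w[h],D_v[h]$.

\begin{prop}\label{comp}
Let $\rho$ be strictly increasing and let $h$ be $w$-unimodal. Suppose that a Borel set $E\subset(0,\infty)^2$ satisfies the following conditions:
\begin{enumerate}
\item[(i)] each $E_w(\lambda)$ is an interval of $m_w$-measure at most $D_w(\lambda)$, and $E_w(\lambda)\subset[l(\lambda),\infty)$ if $D_w(\lambda)>0$;
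\item[(ii)] $m_v(E_v(\mu))\ge D_v(\mu)$ for almost every $\mu>0$.
\end{enumerate}
Then $E_w(\lambda)$ has endpoints $l(\lambda)$ and $r(\lambda)$ for almost every $\lambda$ with $D_w(\lambda)>0$.
\end{prop}

{\it Proof.} By (\ref{fub}) and (\ref{mass}), condition (i) implies that the area of $E$ is at most $\|h\|_{L_1}$, and (ii) implies that it is at least $\|h\|_{L_1}$. Therefore
\begin{equation}\label{equal}
m_w(E_w(\lambda))=D_w(\lambda),\qquad m_v(E_v(\mu))=D_v(\mu)
\end{equation}
almost everywhere. Let $\varphi(\mu)=\mu/(1+\mu)$. By the second equality, $\varphi(v(x)t)$ has the same finite integral over $E$ and over $S_h$. We compute both integrals by (\ref{fub}) with the weight $w$, and obtain
\begin{equation}\label{zero}
\int_0^\infty\Big[\int_{E_w(\lambda)\setminus I(\lambda)}\varphi(\lambda\rho(x))\,dm_w-\int_{I(\lambda)\setminus E_w(\lambda)}\varphi(\lambda\rho(x))\,dm_w\Big]d\lambda=0 .
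\end{equation}
By the first equality in (\ref{equal}), the two inner domains have the same finite measure for almost every $\lambda$. By (i), the first of them lies to the right of the second, apart from endpoints. The integrand is strictly increasing in $x$. So the bracket is nonnegative, and it vanishes only if both domains are null. The assertion now follows from (\ref{zero}). \eproof

\begin{thm}\label{uniq}
\begin{enumerate}
\item If $v/w$ is strictly monotone, then $h\mapsto(D_w[h],D_v[h])$ is injective on the set of $w$-unimodal functions.
\item The mapping $f\mapsto(F_q[f],F_p[f])$ is injective on $\U_q$.
\end{enumerate}
\end{thm}

{\it Proof.} 1. By (\ref{star}) we may assume that $\rho$ increases. Let $h_1,h_2$ be $w$-unimodal with the same $D_w$ and $D_v$. If $D_w(\lambda)>0$, the intervals $(l_j(\lambda),r_j(\lambda))$, $j=1,2$, have the same finite $m_w$-measure. Hence
\[
E_w(\lambda):=\big(\max_jl_j(\lambda),\ \max_jr_j(\lambda)\big)
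\]
is one of them. Put $E_w(\lambda)=\emptyset$ if $D_w(\lambda)=0$. Since $l_j,r_j$ are monotone, these sections define a Borel set $E$. It satisfies (i) for both $h_1$ and $h_2$.

To check (ii), fix $\mu$ with $D_v(\mu)>0$. The sets $J_j=\{vh_j>\mu\}$ are open and nonempty, though they need not be intervals. Suppose, say, that $\inf J_1\le\inf J_2$. Take $x\in J_2$ and put $\lambda=\mu/\rho(x)$. Then $l_2(\lambda)<x<r_2(\lambda)$. There is also a point $z\in J_1$ with $z<x$, and
\[
w(z)h_1(z)>\mu/\rho(z)>\lambda .
\]
So $l_1(\lambda)<x$, and therefore $x\in E_w(\lambda)$, which means $x\in E_v(\mu)$. Thus $E_v(\mu)\supset J_2$, and (ii) holds.

Apply Proposition \ref{comp} to $h_1$ and to $h_2$. It shows that $\{wh_1>\lambda\}=\{wh_2>\lambda\}$ for almost every $\lambda$. Hence $h_1=h_2$.

2. Apply Proposition \ref{data} and part 1 to $f_\pm$, with $w=x^{1/(q-1)}$ and $v=x^{1/(p-1)}$. \eproof

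\vspace{.2cm}

We turn to the representation of the inverse. Assume that $\rho$ is strictly increasing and unbounded, and that $D_w,D_v$ are the data of an unknown $w$-unimodal function $h\ne0$. The measure of $I(\lambda)$ is known, so only its left endpoint has to be found. We approach it from the right, starting from a constant $M$ computed from the data.

If $m_v((1,\infty))<\infty$, put $M=\infty$. Otherwise $m_w((1,\infty))=\infty$ as well, because $dm_w=\rho\,dm_v$. In that case choose $\lambda_0$, then $x_0$, then a finite $M$, so that
\begin{equation}\label{M}
D_w(\lambda_0)>0,\qquad \int_{\lambda_0\rho(x_0)}^\infty D_v(\mu)\,d\mu<\int_{\lambda_0}^\infty D_w(\lambda)\,d\lambda,\qquad m_w((x_0,M))=D_w(\lambda_0).
\end{equation}
We use the conventions $\inf\emptyset=\infty$, and $(L,x)=\emptyset$ for $L\ge x$. Set $L_0(\lambda)\equiv M$ and, for $n\ge0$,
\begin{align}
g_n(x)&=\inf\{\lambda>0:\ m_w((L_n(\lambda),x))>D_w(\lambda)\},\label{g}\\
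\Psi_n(x,\mu)&=m_v\{z>x:\ \rho(z)g_n(z)>\mu\},\label{Psi}\\
L_{n+1}(\lambda)&=\min\Big(M,\ \inf\{x>0:\ \Psi_n(x,\lambda\rho(x))<D_v(\lambda\rho(x))\}\Big).\label{L}
\end{align}
Finally, with $\operatorname{mes}$ denoting Lebesgue measure, put
\begin{equation}\label{hn}
h_n(x)=\frac1{w(x)}\operatorname{mes}\{\lambda>0:\ 0<m_w((L_n(\lambda),x))<D_w(\lambda)\}.
\end{equation}
If $D_w\equiv0$ we put $h_n=0$.

All these functions are Borel. Indeed, $g_n$ is nonincreasing, $\Psi_n$ is nonincreasing in both variables, and $D_v$ is right-continuous. So the strict inequality in (\ref{L}) persists when $x$ is slightly increased, and the infimum may be taken over rational $x$.

Now define an operator $H_{q,p}$ on pairs $(F_q[f],F_p[f])$. Take $w=x^{1/(q-1)}$ and $v=x^{1/(p-1)}$, and for each sign compute $D_w[f_\pm]$ and $D_v[f_\pm]$ by (\ref{psi})--(\ref{post}). If $p<q$, let $h_n^\pm$ be the functions (\ref{hn}) built from these data. If $p>q$, run (\ref{M})--(\ref{hn}) with the same data and the weights $w^*,v^*$, and let $h_n^\pm$ be the images of the results under $h\mapsto h^*$. Put
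\begin{equation}\label{H}
H_{q,p}\big[F_q[f],F_p[f]\big](\pm x)=\lim_{n\to\infty}h_n^\pm(x),\qquad x>0,
\end{equation}
where the limit is taken in $L_1(0,\infty)$.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $\rho$ be strictly increasing and unbounded, and let $h$ be $w$-unimodal. Then $L_n(\lambda)\downarrow l(\lambda)$ for almost every $\lambda$ with $D_w(\lambda)>0$, and $h_n\to h$ in $L_1(0,\infty)$.
\item Let $f\in\U_q$. Then the limit (\ref{H}) exists, and $H_{q,p}\big[F_q[f],F_p[f]\big]=f$.
\end{enumerate}
\end{thm}

{\it Proof.} Part 2 follows from part 1, Proposition \ref{data} and (\ref{star}). We prove part 1 for $h\neq0$.

{\it Step 1: $l(\lambda)\le M$ whenever $D_w(\lambda)>0$.} Only the case (\ref{M}) needs proof. Suppose that $l(\lambda_0)\ge x_0$. Then every point of $S_h$ with $w(x)t>\lambda_0$ has $v(x)t>\lambda_0\rho(x_0)$. Comparing areas, we contradict the second condition in (\ref{M}). So $l(\lambda_0)<x_0$, and the third condition gives $r(\lambda_0)\le M$. The intervals $I(\lambda)$ are nested, so every nonempty one meets $I(\lambda_0)$. Hence $l(\lambda)\le M$.

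{\it Step 2: $L_n\ge l$ on $\{D_w>0\}$, and $g_n\ge wh$.} The first inequality holds for $n=0$. Assume it for some $n$. If $m_w((L_n(\lambda),x))>D_w(\lambda)$, then either $I(\lambda)$ is empty or $x>r(\lambda)$. In both cases $w(x)h(x)\le\lambda$. Thus $g_n\ge wh$, and consequently
\[
\Psi_n(x,\mu)\ge m_v\{z>x:\ v(z)h(z)>\mu\}.
\]
Suppose that $\Psi_n(x,\mu)<D_v(\mu)$ for $\mu=\lambda\rho(x)$. Then the set $\{vh>\mu\}$ must contain a point $z<x$. At this point $w(z)h(z)>\mu/\rho(z)>\lambda$, so $l(\lambda)<x$. Together with Step 1, this gives $L_{n+1}\ge l$.

{\it Step 3: passage to the limit.} Decreasing $L_n$ decreases $g_n$, hence $\Psi_n$, hence $L_{n+1}$. Since $L_1\le L_0$, we have $L_n\downarrow L$ and $g_n\downarrow g$ pointwise. By Step 2, $L\ge l$ on $\{D_w>0\}$ and $g\ge wh$. If $m_w((L(\lambda),x))>D_w(\lambda)$, the same holds with $L_n$ for large $n$, and then $g(x)\le\lambda$. Therefore
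\begin{equation}\label{impl}
g(x)>\lambda\quad\Longrightarrow\quad m_w((L(\lambda),x))\le D_w(\lambda).
\end{equation}

Next, $\Psi_0(x,\mu)$ is finite for all $x,\mu>0$. This is clear if $M=\infty$. If $M<\infty$, then (\ref{g}) gives $m_w\{z>M:g_0(z)>\lambda\}\le D_w(\lambda)$, whence
\[
\mu\,\Psi_0(M,\mu)\le\int_M^\infty\rho g_0\,dm_v=\int_M^\infty g_0\,dm_w\le\|h\|_{L_1}.
\]
Since $m_v((x,M])<\infty$, finiteness follows. The set $\{\rho g=\mu\}$ is $m_v$-null for all but countably many $\mu$. For every such $\mu$, continuity of measure from above gives
\begin{equation}\label{lim}
\Psi_n(x,\mu)\downarrow\Psi(x):=m_v(K\cap(x,\infty)),\qquad K=\{\rho g>\mu\}.
\end{equation}

{\it Step 4: identification of the limit.} Define a Borel set $E$ by its sections
\[
E_w(\lambda)=\{x>0:\ x\ge L(\lambda),\ m_w((L(\lambda),x))\le D_w(\lambda)\}.
\]
It satisfies condition (i) of Proposition \ref{comp}. To verify (ii), fix $\mu$ such that (\ref{lim}) holds and $D_v(\mu)>0$. The function $\Psi$ is finite, continuous and nonincreasing on $(0,\infty)$, and tends to $0$ at infinity. Since $g\ge wh$, we also have $\Psi(0+)=m_v(K)\ge D_v(\mu)$. Hence the set
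\[
K'=\{x\in K:\ \Psi(x)<D_v(\mu)\}
\]
has $m_v$-measure exactly $D_v(\mu)$.

Let $x\in K'$ and $\lambda=\mu/\rho(x)$. For large $n$ we have $\Psi_n(x,\mu)<D_v(\mu)$, so $L(\lambda)\le x$ by (\ref{L}). Moreover $g(x)>\lambda$, because $x\in K$. By (\ref{impl}), $x\in E_w(\lambda)$, that is, $x\in E_v(\mu)$. Thus $E_v(\mu)\supset K'$, and (ii) holds. Proposition \ref{comp} now yields $L=l$ almost everywhere on $\{D_w>0\}$.

{\it Step 5: convergence in $L_1$.} The interval $I_n(\lambda)=\{x:0<m_w((L_n(\lambda),x))<D_w(\lambda)\}$ has measure at most $D_w(\lambda)$. By Step 2 it contains $I(\lambda)\cap(L_n(\lambda),\infty)$. Since $wh_n=\int\mathbf 1_{I_n(\lambda)}d\lambda$ and $wh=\int\mathbf 1_{I(\lambda)}d\lambda$, we get
\[
\|h_n-h\|_{L_1}\le\int_0^\infty m_w\big(I_n(\lambda)\,\triangle\,I(\lambda)\big)\,d\lambda\le2\int_0^\infty m_w\big(I(\lambda)\cap(0,L_n(\lambda))\big)\,d\lambda .
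\]
The last integrand is at most $D_w(\lambda)$, and by Step 4 it decreases to zero almost everywhere. Dominated convergence completes the proof. \eproof

\begin{remark}
For $1<q<3$, a convenient second index is the predecessor $p=(3q-1)/(q+1)$ of $q$ in the sequence $q_k$ of \cite{UT}. Then $\rho(x)=\sqrt x$ and $M=\infty$. In the class of \cite{SLHT} one knows in advance that $r(\lambda)=\infty$. The equation $m_w((l(\lambda),\infty))=D_w(\lambda)$ then gives $l$ without a second transform, and this is their inversion formula.
\end{remark}

The next statement is an analogue of L\'evy's continuity theorem. It applies in particular when the limit is a $q$-Gaussian.

\begin{cor}
Let $f_n,f\in\U_q$ be probability densities. Then $f_n\to f$ in $L_1$ if and only if $F_q[f_n]\to F_q[f]$ and $F_p[f_n]\to F_p[f]$ pointwise.
\end{cor}

{\it Proof.} Since $|e_q^{iy}|\le1$ for real $y$,
\[
|F_q[f_n](\xi)-F_q[f](\xi)|\le\|f_n-f\|_{L_1}+\int f\,\big|e_q^{i\xi xf_n^{q-1}}-e_q^{i\xi xf^{q-1}}\big|\,dx .
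\]
The same holds for $p$. Passing to almost everywhere convergent subsequences and using dominated convergence, we see that convergence in $L_1$ implies convergence of both transforms.

Conversely, suppose the transforms converge. Let $X_n$ have density $f_n$, and let $T$ be an independent gamma variable with shape $1/(q-1)$ and mean $1$. Then $F_q[f_n]$ is the characteristic function of $Z_n=TX_n[f_n(X_n)]^{q-1}$. By L\'evy's theorem, $Z_n$ converges in law to a variable with the density (\ref{k}), which has no atom at $0$. So the sequence $\log|Z_n|$ is tight, and hence so is
\[
\log|X_n|+(q-1)\log f_n(X_n).
\]
The same holds with $p$ in place of $q$. As $p\ne q$, both $\log|X_n|$ and $\log f_n(X_n)$ are tight. Thus
\begin{equation}\label{ui}
\lim_{R\to\infty}\ \sup_n\int_{\{|x|>R\}\cup\{f_n>R\}}f_n\,dx=0 .
\end{equation}

On each half-line, $|x|^{1/(q-1)}f_n$ is the minimum of a nondecreasing and a nonincreasing function with values in $[0,\infty]$, namely its running suprema from the left and from the right. By Helly's theorem, every subsequence of $(f_n)$ has a further subsequence converging for all $x\ne0$ to a function $\tilde f$ of the same form. By Fatou's lemma $\tilde f\in\U_q$. By (\ref{ui}) and Vitali's theorem the convergence holds in $L_1$. So $\tilde f$ has the same two transforms as $f$, and $\tilde f=f$ by Theorem \ref{uniq}. \eproof

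\vspace{.2cm}

Theorem \ref{uniq} also gives uniqueness with a single index, and in several variables.

\begin{cor}
\begin{enumerate}
\item Let $q\ne2$. A function $f\in\U_q$ is determined within $\U_q$ by $F_q[f]$ and $F_q[x^{-2}f(1/x)]$. For a probability density, these are the transforms of the laws of $X$ and $1/X$.
\item Let $c>0$. Among functions in $\U_q$ vanishing on $(-\infty,0)$, $f$ is determined by $F_q[f]$ and the transform of one translate, $F_q[f(\cdot-c)]$.
\item On $\mathbb R^d$, define $F_q$ by (\ref{Fq}) with the scalar product $\xi\cdot x$. Then $(F_q,F_p)$ is injective on the nonnegative integrable functions for which $|x|[f(x)]^{q-1}$ is unimodal on almost every ray from the origin. In particular, it is injective on log-concave densities.
\end{enumerate}
\end{cor}

{\it Proof.} Let $a=1/(q-1)$ and $w=x^a$.

1. The second transform determines $D_w[f_\pm^*]=D_{w^*}[f_\pm]$, and $w^*/w=x^{2-2a}$ is strictly monotone.

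2. The second transform determines $D_v[f_+]$ for $v=(x+c)^a$, and $v/w$ is strictly decreasing.

3. Let $\nu$ be the image of $f\,dx$ under $x\mapsto(x/|x|,\log(|x|[f(x)]^{q-1}))$. By the gamma representation, $F_q[f]$ is the classical Fourier transform of a finite measure on $\mathbb R^d\setminus\{0\}$. In the coordinates $(z/|z|,\log|z|)$, this measure is $\nu$ convolved in the second variable with the law of $\log T$. The function $\mathbb E\,T^{i\tau}=a^{-i\tau}\Gamma(a+i\tau)/\Gamma(a)$ has no real zeros, so $F_q[f]$ determines $\nu$.

For a unit vector $\theta$ put $h_\theta(s)=f(s^{1/d}\theta)$. In these coordinates $dx=d^{-1}\,ds\,d\theta$. Hence $\nu$ determines, for almost every $\theta$, the image $\nu_\theta$ of $h_\theta\,ds$ under $s\mapsto s^{a/d}h_\theta(s)$. It therefore determines
\[
D_{s^{a/d}}[h_\theta](\lambda)=\int_{(\lambda,\infty)}y^{-1}d\nu_\theta(y).
\]
The same holds for $p$, and part 1 of Theorem \ref{uniq} applies on almost every ray. \eproof

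\vspace{.2cm}

It remains to show that the hypotheses are sharp. One transform is not enough in $\U_q$. Indeed, with $w=x^{1/(q-1)}$, the densities equal to $1/w$ on an interval of $m_w$-measure $1$ and to zero elsewhere all have the same $D_w$. This is Hilhorst's first example \cite{H}. The next theorem concerns the shape condition. Its proof adapts the switching components of tomography, which go back to Lorentz \cite{L}.

\begin{thm}
\begin{enumerate}
\item For any $p\ne q$ there are two distinct probability densities on $(0,\infty)$ with the same $F_q$ and the same $F_p$, such that for each of them every set $\{x[f(x)]^{q-1}>\lambda\}$ is a union of at most two intervals.
\item For any $p_1,\dots,p_N>1$ there are two distinct probability densities in $C_c^\infty(0,\infty)$ with the same $F_{p_j}$ for all $j$.
\end{enumerate}
\end{thm}

{\it Proof.} We have $D_w[ch](\lambda)=D_w[h](\lambda/c)$ for $c>0$. By (\ref{mass}) and Proposition \ref{data}, it therefore suffices to construct unnormalized functions with the same $D$'s.

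1. By (\ref{star}) we may take $w=x^a$ and $v=x^{a+\delta}$, with $a$ real and $\delta>0$. In the coordinates $\lambda=w(x)t$, $\mu=v(x)t$ we have $x=(\mu/\lambda)^{1/\delta}$, and area is a product measure:
\[
dx\,dt=\delta^{-1}\lambda^{-\kappa}\mu^{\kappa-1}\,d\lambda\,d\mu,\qquad\kappa=(1-a)/\delta .
\]
Choose short open intervals $A_1\ni2$ and $A_2\ni1$ of equal $\lambda^{-\kappa}d\lambda$-measure, and short open intervals $B_1\ni1$ and $B_2\ni4$ of equal $\mu^{\kappa-1}d\mu$-measure. Let $C_{ij}=\{\lambda\in A_i,\ \mu\in B_j\}$. On $C_{11},C_{21},C_{12},C_{22}$ the ratio $\mu/\lambda$ is close to $\frac12,1,2,4$ respectively. So their projections $P_{11},P_{21},P_{12},P_{22}$ to the $x$-axis are disjoint intervals, lying in this order. Over $P_{ij}$, the set $C_{ij}$ is given by $y^-(x)<x^at<y^+(x)$, where
\[
y^-(x)=\max(\inf A_i,\ x^{-\delta}\inf B_j),\qquad y^+(x)=\min(\sup A_i,\ x^{-\delta}\sup B_j).
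\]
Both functions are nonincreasing on $P_{ij}$, with values in the closure of $A_i$.

Let $x^ah_1$ equal $y^+$ on $P_{11}\cup P_{22}$ and $y^-$ on $P_{21}\cup P_{12}$. Define $x^ah_2$ by the opposite choice. Let both equal $3/2$ between $P_{1j}$ and $P_{2j}$, $j=1,2$, and zero elsewhere. Each of $x^ah_1$, $x^ah_2$ is nonincreasing on each of two intervals and vanishes outside them, so its level sets have the required form. Up to null sets,
\[
S_{h_1}\setminus S_{h_2}=C_{11}\cup C_{22},\qquad S_{h_2}\setminus S_{h_1}=C_{21}\cup C_{12}.
\]
By the product structure, $\lambda$ has the same distribution on these two sets, and so does $\mu$. Hence $D_w[h_1]=D_w[h_2]$ and $D_v[h_1]=D_v[h_2]$.

2. Let $a_j=1/(p_j-1)$ and $\theta_j\in(0,1)$. If $a_j\ne1$, put
\[
\Sigma_j=\big\{1,\ \theta_j^{1/(1-a_j)},\ (1-\theta_j)^{1/(1-a_j)}\big\},
\]
and if $a_j=1$, put $\Sigma_j=\{1,\theta_j\}$. Let $\epsilon(1)=1$, and $\epsilon(s)=-1$ for $s\ne1$. The ratio of any two of the listed elements of $\Sigma_j$ is strictly monotone in $\theta_j$. So we can choose $\theta_1,\dots,\theta_N$ in turn, avoiding finitely many values each time, so that the listed elements are distinct and all the products $s_1\cdots s_N$, $s_j\in\Sigma_j$, are distinct. By construction,
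\begin{equation}\label{cancel}
\sum_{s\in\Sigma_j}\epsilon(s)s^{1-a_j}=0 .
\end{equation}

Take a nonzero $\chi\in C_c^\infty(0,\infty)$, $\chi\ge0$, supported so close to $1$ that the functions
\[
\chi_{\mathbf s}(x)=s_1^{-a_1}\cdots s_N^{-a_N}\,\chi\Big(\frac{x}{s_1\cdots s_N}\Big),\qquad\mathbf s\in\Sigma_1\times\dots\times\Sigma_N,
\]
have disjoint supports. Let $h_1$ be the sum of those with $\prod_i\epsilon(s_i)=1$, and $h_2$ the sum of the others. For $w=x^{a_j}$, a change of variable gives
\[
D_w[\chi_{\mathbf s}](\lambda)=(s_1\cdots s_N)^{1-a_j}\,D_w[\chi]\Big(\lambda\prod_{i\ne j}s_i^{a_i-a_j}\Big).
\]
This depends on $s_j$ only through the factor $s_j^{1-a_j}$. Since $D_w$ is additive over disjoint supports, (\ref{cancel}) yields $D_w[h_1]=D_w[h_2]$. \eproof

\vspace{.2cm}

In summary, any two transforms $F_q,F_p$ with distinct indices determine every $f\in\U_q$ within that class. For $p<q$ the inverse is
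\[
f(\pm x)=\lim_{n\to\infty}\ x^{-\frac1{q-1}}\operatorname{mes}\Big\{\lambda>0:\ 0<\int_{L_n^\pm(\lambda)}^{x}z^{-\frac1{q-1}}dz<D_w[f_\pm](\lambda)\Big\}
\]
in $L_1(0,\infty)$. Here $D_w[f_\pm]$ is given by (\ref{psi})--(\ref{post}) and $L_n^\pm$ by (\ref{M})--(\ref{L}). The case $p>q$ reduces to the same recursion by (\ref{star}). On the whole of $L_1$ no formula using finitely many indices can exist. We leave open the rate of convergence of the recursion, and an intrinsic description of the pairs $(F_q[f],F_p[f])$ with $f\in\U_q$.

\end{document}
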